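\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ul}{\underline}
\newcommand{\tG}{\widetilde G}
\newcommand{\tH}{\widetilde H}
\newcommand{\ff}{\mathbf f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

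\begin{document}

\title{Twisted epsilon dichotomy from one functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove both theorems of Xue and Yan on root numbers and twisted linear models of $\GL_n(D)$, without a trace formula. They follow from the exact functional equation of a single intertwining period.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a quadratic extension $E/F$ of $p$-adic fields, with quadratic character $\eta$, and a quaternion algebra $D$ over $F$, split or not, which contains $E$. Then $G=\GL_n(D)$ contains $H=\GL_n(E)$. A character $\chi$ of $E^\times$ gives a character of $H$ through the determinant, and we call a smooth representation $\pi$ of $G$ \emph{distinguished} if
\[
\Hom_H(\pi,\chi^{-1})\neq0 .
\]
For $\pi$ irreducible, let $\phi$ be its Langlands parameter and $\pi_0$ the representation of $\GL_{2n}(F)$ with parameter $\phi$. As in \cite{PTB}, the root number $\varepsilon(\pi_{0,E}\otimes\chi)$ is normalized to be $\varepsilon(\frac12,\phi\otimes\Ind_{W_E}^{W_F}\chi,\psi)$. For these groups, Prasad and Takloo-Bighash predict the following.

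\begin{conjecture}[\cite{PTB}]\label{conj}
An irreducible distinguished representation $\pi$ satisfies:
\begin{itemize}
\item[(1)] $\phi$ has image in $\GSp_{2n}(\C)$, with similitude character $\chi^{-1}|_{F^\times}$;
\item[(2)] $\varepsilon(\pi_{0,E}\otimes\chi)=(-1)^r\eta(-1)^n\chi(-1)^n$, with $r$ the split rank of $G$.
\end{itemize}
For discrete series, these conditions are also sufficient.
\end{conjecture}

The case $n=1$ is the theorem of Tunnell and Saito. The case $\chi=1$ is treated in \cite{Xue,Sec,Suz1,SX}. With $\chi$ arbitrary, Steinberg representations are treated in \cite{Cho}, and depth zero supercuspidal representations of the split group, for odd $p$, in \cite{CM}. Xue and Yan \cite{XY} then proved the forward direction in general, together with a partial converse. They use the relative trace formula of \cite{XZ}, including its smooth transfer and fundamental lemma. Their converse also needs germ expansions and cases of the local and global Gross--Prasad conjectures. We prove both results with none of these tools.

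\begin{theorem}[{\cite[Theorem 1.2]{XY}}]\label{thm-forward}
For every $\chi$, every irreducible distinguished representation of $G$ satisfies \textup{(1)} and \textup{(2)}.
\end{theorem}

\begin{theorem}\label{thm-converse}
If $\chi|_{F^\times}$ is trivial, every supercuspidal representation of $G$ satisfying \textup{(1)} and \textup{(2)} is distinguished.
\end{theorem}

Theorem \ref{thm-converse} contains \cite[Theorem 1.3]{XY}. There the base change $\pi_{0,E}$ is assumed supercuspidal, which forces $\pi$ to be supercuspidal.

The proofs study one object. Put $\pi^*=\pi^\vee\otimes\chi^{-1}|_{F^\times}$ and $\nu=|\Nrd|$. Integration over an open orbit defines a $\GL_{2n}(E)$-equivariant linear form $J_s$ on $\pi\nu^s\times\pi^*\nu^{-s}$. We compute the factor in its functional equation exactly. For characters this is the Godement--Jacquet functional equation. Fubini's theorem extends it to principal series, and a product formula extends it to supercuspidal representations. For supercuspidal $\pi\cong\pi^*$, the sign of the factor at $s=0$ tells whether $J_s$ has a pole there, and this happens precisely when $\pi$ is distinguished. The zeros of the same factor control the other discrete series.

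The closest earlier work is Matringe's \cite{Mat25}, and the idea of deciding the distinction of supercuspidal representations by intertwining periods is his. Before that, functional equations of intertwining periods were computed by multiplicativity and globalization, and applied to non-cuspidal discrete series, in \cite{Mat21} for Galois pairs and in \cite{SX} for the present pair; see also \cite{MOY}. As far as we know, these treatments of the present pair take $\chi=1$. Here $\chi$ is arbitrary, and every property of $J_s$ that we use is proved below. Two devices keep the argument short. First, an identity on $\pi\times\pi\times\pi^*$ replaces the multiplicity one theorem of \cite{Lu} and the self-duality theorem of \cite{CM}. Second, comparing $E$ with $F\times F$ shows that $\phi$ is symplectic when $r$ is odd. Intertwining periods come from \cite{JLR,LR}, and so do our uses of Fubini's theorem and of pseudo-Eisenstein series. The product formula is modelled on \cite{Sha}.

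Section \ref{sec-prelim} collects the quoted results on representations and $L$-functions, none of which concerns periods, and describes some orbits. The functional equation is proved in Section \ref{sec-fe} and evaluated at $s=0$ in Section \ref{sec-pole}. Sections \ref{sec-forward} and \ref{sec-converse} deduce the two theorems.

\section{Preliminaries}\label{sec-prelim}

Replacing $(\pi,\chi)$ by $(\pi\nu^z,\chi|\cdot|_E^{-z})$ affects neither distinction nor (1) and (2). So we assume that $\chi$ has finite order, and we put $\mu=\chi|_{F^\times}$. As an auxiliary case we allow $E=F\times F$, but the word ``distinguished'' always refers to a field $E$. Write $E=F[\tau]$ with $\tau^2\in F^\times$. Fix a nontrivial additive character $\psi$ of $F$, and set $\psi_E(y+x\tau)=\psi(x)$.

\subsection{Representations over local fields}\label{ss-reps}
Let $C$ be $F$ or the quaternion division algebra over $F$. From now on $A=\Mat_a(C)$, $G=A^\times$, and $\dim_FA=m^2$. Put $e(G)=1$ if $C=F$, and $e(G)=(-1)^a$ otherwise. The groups of the introduction are those with $m=2n$, and for them $e(G)=(-1)^r$. Characters are extended to matrix groups by the reduced norm. We write $\omega_\pi$ for the central character of $\pi$, $\times$ for normalized induction from block upper triangular parabolic subgroups, and
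\[
\pi_s=\pi\otimes\nu^s,\qquad \pi^*=\pi^\vee\otimes\mu^{-1}.
\]

We use the classification of \cite{DKV,Tad}. Let $S_l$ be the irreducible representation of $\SL_2(\C)$ of dimension $l$. A unitary supercuspidal $\rho$ has parameter $\phi_0\otimes S_l$, with $\phi_0$ an irreducible representation of $W_F$. A segment $\Delta=\{\rho_x,\rho_{x+l},\dots,\rho_y\}$ stands for the unique irreducible quotient of $\rho_x\times\dots\times\rho_y$, and the real numbers $x,\dots,y$ are its \emph{exponents}. The segment with $k$ terms and $x=-y$ is written $\St_k(\rho)$; its parameter is $\phi_0\otimes S_{kl}$. The nonzero Jacquet modules of $\Delta$ along two-block parabolic subgroups are the $\Delta^+\otimes\Delta^-$, obtained by cutting $\Delta$ into an upper part $\Delta^+$ and a lower part $\Delta^-$. A product of segments with non-increasing top exponents is a \emph{standard module}. It has a unique irreducible quotient, whose parameter is the sum of those of the segments. Every irreducible representation arises in this way.

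On a product of representations, the operator $M_i$ exchanging the factors $i$ and $i+1$ is defined, by meromorphic continuation, by
\[
M_if(w_ig)=\int f((1+x)g)\,dx .
\]
Here $x$ runs over the block $(i+1,i)$, the permutation matrix $w_i$ exchanges the two blocks, and the two tensor factors are swapped. Each entry of $x$ has the measure self-dual for $\psi\circ\Trd$. These operators compose along reduced words. With two factors we write $M$. Let $\rho,\rho'$ be unitary supercuspidal. On $\rho_s\times\rho'$, the operator $M$ is holomorphic for $\Re s>0$, and also at $s=0$ unless $\rho\cong\rho'$. The representation $\rho\times\rho$ is irreducible, and $M:\rho_{l/2}\times\rho_{-l/2}\to\rho_{-l/2}\times\rho_{l/2}$ has cokernel $\St_2(\rho)$.

\subsection{Local factors}
For a parameter $\phi$ put
\[
\phi^*=\phi^\vee\otimes\mu^{-1},\quad \phi_\chi=\phi|_E\otimes\chi,\quad
\phi_\wedge=\wedge^2\phi\otimes\mu,\quad \phi_{\Sym}=\Sym^2\phi\otimes\mu .
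\]
Local factors are those of \cite{Tate}. They are taken over $E$ with $\psi_E$ for $\phi_\chi$, and over $F$ with $\psi$ otherwise. Put $\varepsilon_\chi(\phi)=\varepsilon(\frac12,\phi_\chi)$. Since $(\phi^*)_\chi$ is the conjugate dual of $\phi_\chi$, and conjugation inverts $\psi_E$, we have
\begin{equation}\label{eq-pair}
\varepsilon_\chi(\phi)\varepsilon_\chi(\phi^*)=1 .
\end{equation}
If $E=F\times F$ and $\phi\cong\phi^*$, the two components of $\phi_\chi$ are dual to each other, so $\varepsilon_\chi(\phi)=1$.

The words \emph{symplectic} and \emph{orthogonal} refer to the similitude character $\mu^{-1}$. Let $E$ be a field and let $\phi$ be symplectic of dimension $2n$. Then $\det\phi=\mu^{-n}$, so $\det\phi_\chi(2\tau)=\chi(-1)^n$. Also $\psi(\operatorname{tr}z)=\psi_E(2\tau z)$, and the Langlands constant of $E/F$ has square $\eta(-1)$. Hence
\[
\varepsilon(\tfrac12,\phi\otimes\Ind\chi)=\eta(-1)^n\chi(-1)^n\varepsilon_\chi(\phi).
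\]
Conditions (1) and (2) together therefore say:
\begin{equation}\label{eq-good}
\phi\text{ is symplectic and }\varepsilon_\chi(\phi)=e(G).
\end{equation}

We quote three facts.
\begin{itemize}
\item[(a)] If $\phi$ has dimension $m$, then $\varepsilon(\frac12,\phi\otimes\phi^\vee)=\det\phi(-1)^{m-1}$ \cite{BH}.
\item[(b)] If $E$ is a field and $\phi$ is orthogonal, then $\phi_\chi$ is conjugate-orthogonal, and hence $\varepsilon_\chi(\phi)=1$ \cite[Proposition 5.2]{GGP}.
\item[(c)] Let $m\le2$, let $\theta$ be a character of $F^\times$, and let $\Phi$ be a Schwartz function on $A$, with Fourier transform $\widehat\Phi$ for $\psi\circ\Trd$. Then, as meromorphic functions of $z$ \cite{GJ},
\[
\int_G\widehat\Phi\,\theta^{-1}\nu^{m-z}\,d^\times x
=e(G)\,\gamma\big(z-\tfrac{m-1}2,\theta\otimes S_m\big)\int_G\Phi\,\theta\,\nu^{z}\,d^\times x .
\]
\end{itemize}

\subsection{Orbits}
In the next lemma $F$ may also be a number field. Let $U$ be a finite-dimensional $C$-vector space with a commuting action of $E$, and let $H(U)$ be the centralizer of $E$ in $\GL(U)$. For a $C$-subspace $X$, put $X_0=X\cap\tau X$ and $X_1=X+\tau X$. Both are $E$-stable. Write $X=X_0\oplus Y$. As $C\otimes E$ is semisimple, there is an $E$-stable $X_2$ with
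\begin{equation}\label{eq-dec}
U=X_0\oplus(Y\oplus\tau Y)\oplus X_2,\qquad Y\oplus\tau Y\cong Y\otimes_FE .
\end{equation}

\begin{lemma}[cf.\ \cite{Cho,BM}]\label{lem-orbit}
The $H(U)$-orbit of $X$ is determined by $\dim X$ and the class of the $C\otimes E$-module $X_0$. Moreover:
\begin{enumerate}
\item The stabilizer of $X$ is $H_X=(H(X_0)\times\GL(Y)\times H(X_2))\ltimes N_X$, where $N_X$ is the unipotent radical of the stabilizer of $X_0\subset X_1$ in $H(U)$.
\item The image of $N_X$ in $\GL(X)\times\GL(U/X)$ is the unipotent radical of the stabilizer of $(X_0,X_1/X)$.
\item If $E$ is a local field, the modulus $\delta_{H_X}$ is the restriction of $\delta_Q^{1/2}$, where $Q\subset\GL(U)$ is the stabilizer of $X_0\subset X\subset X_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion and (1) are read off from \eqref{eq-dec}. For (2), restriction and projection give bijections
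\[
\Hom_{C\otimes E}(Y\otimes E,X_0)\to\Hom_C(Y,X_0),\qquad
\Hom_{C\otimes E}(X_2,Y\otimes E)\to\Hom_C(X_2,\tau Y).
\]
For (3), the $E$-linear maps between two summands of \eqref{eq-dec} form a space of half the dimension of the space of all $C$-linear maps. This proves the claim for the flag $X_0\subset X_1$. Inserting $X$ changes nothing, because $\GL(Y)$ acts in the same way on $X/X_0$ and on $X_1/X$.
\end{proof}

An empty segment counts as distinguished.

\begin{lemma}\label{lem-cut}
Suppose that a product of segments $\Delta_1\times\dots\times\Delta_t$ is distinguished. Then the segments can be cut so that $\Delta_1^+$ and $\Delta_2^-\times\dots\times\Delta_t^-$ are distinguished, and $(\Delta_1^-)^*$ is a quotient of $\Delta_2^+\times\dots\times\Delta_t^+$. The multiset of all the exponents is stable under $x\mapsto-x$.
\end{lemma}

\begin{proof}
Filter $\Delta_1\times(\Delta_2\times\dots\times\Delta_t)$ by the finitely many $H$-orbits on the Grassmannian. Some orbit carries a nonzero equivariant form. By Frobenius reciprocity and Lemma \ref{lem-orbit}, it gives a nonzero form on the tensor product of the normalized Jacquet modules of the two factors, on which $H(X_0)\times\GL(Y)\times H(X_2)$ acts by $\chi^{-1}\otimes\mu^{-1}\otimes\chi^{-1}$. By the geometric lemma, this tensor product is filtered by the representations
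\[
\Delta_1^+\otimes\Delta_1^-\otimes(\Delta_2^+\times\dots\times\Delta_t^+)\otimes(\Delta_2^-\times\dots\times\Delta_t^-),
\]
with $\GL(Y)$ acting diagonally on the middle factors. This gives the cuts. The exponents of $\Delta_1^+$ are symmetric because its central character is unitary. The last assertion now follows by induction on $t$.
\end{proof}

\subsection{Automorphic representations}\label{ss-aut}
Choose a totally imaginary number field $\ul F$ with a place $v_0$ such that $\ul F_{v_0}=F$. We are free to take $\psi$ to be a component of a character of $\ul F\backslash\A$, and $\tau^2$ to be a nonsquare in $\ul F$. Put $\ul E=\ul F[\tau]$, and extend $\chi$ to a Hecke character of $\ul E$ of finite order. We quote two more facts.
\begin{itemize}
\item[(d)] Let $\Pi_0$ be a unitary cuspidal representation of $\GL_m(\A)$, with local parameters $\phi_v$. Let $\Sigma$ be a finite set of places containing the archimedean ones, outside which all data are unramified. For $\bullet\in\{\chi,\wedge,\Sym\}$, the partial $L$-function of the family $(\phi_v)_\bullet$ is meromorphic and satisfies
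\[
L^\Sigma(s,\phi_\bullet)=L^\Sigma(1-s,\phi_\bullet^\vee)\prod_{v\in\Sigma}\gamma(s,(\phi_v)_\bullet).
\]
For $\bullet=\chi$ this is Rankin--Selberg theory for $\GL_m\times\GL_2$. In the other cases it is \cite{Sha}, with the local factors identified in \cite[Theorem 1.1]{She}. Completed Rankin--Selberg $L$-functions have finitely many poles and are bounded at infinity in vertical strips \cite{GS}.
\item[(e)] Let $\ul C$ be a quaternion division algebra over $\ul F$. Let $\Pi$ be a cuspidal representation of $\GL_a(\ul C\otimes\A)$ which is supercuspidal at a place where $\ul C$ splits. Then its Jacquet--Langlands transfer $\Pi_0$ is cuspidal, and each $\Pi_v$ is an irreducible product of essentially square-integrable representations, with the same parameter as $\Pi_{0,v}$ \cite{Bad}.
\end{itemize}

\section{The intertwining period: functional equation}\label{sec-fe}

Put $\tG=\GL_2(A)$, and embed $\tH=(A\otimes E)^\times$ in it by
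\[
y+x\tau\longmapsto\begin{pmatrix}y&\tau^2x\\x&y\end{pmatrix}.
\]
Thus $\tH=H(C^a\otimes E)$. Let $P\subset\tG$ be the upper triangular parabolic subgroup. Then $P\backslash P\tH=G\backslash\tH$ is the open orbit $X_0=0$. The closed orbits are those with $X_0=X$, and we call the remaining orbits \emph{intermediate}. For $f\in I(\pi):=\pi\times\pi^*$ put
\[
J_\pi(f)=\int_{G\backslash\tH}\langle f(h)\rangle\,\chi(h)\,dh ,
\]
where $\langle\ \rangle:\pi\otimes\pi^*\to\C$ is the contraction. When the integral converges, $J_\pi\in\Hom_{\tH}(I(\pi),\chi^{-1})$. If $\pi$ has parameter $\phi$, put
\[
c(\pi)=e(G)\,\omega_\pi(-1)\,\frac{\gamma(\frac12,\phi_\chi)\,\gamma(1,\phi_\wedge)}{\gamma(0,\phi_{\Sym})}.
\]

\begin{theorem}\label{thm-fe}
Let $\pi$ be unitary supercuspidal, or a product of characters of $C^\times$. Then $J_{\pi_s}$ converges absolutely for $\Re s\gg0$, continues meromorphically, and satisfies
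\begin{equation}\label{eq-fe}
J_{(\pi_s)^*}\circ M=c(\pi_s)\,J_{\pi_s}.
\end{equation}
\end{theorem}

For a product of characters, $\phi$ means the sum of their parameters.

\subsection{Principal series}\label{ss-ps}
In this subsection $\chi,\psi,\tau$ are arbitrary, and $F=\C$ is allowed. We absorb $s$ into $\pi$.

First let $a=1$ and $\pi=\alpha\circ\Nrd$, so that $\phi=\alpha\otimes S_m$. Put $\xi=\alpha^2\mu$. For a Schwartz function $\Phi$ on the space of rows $A^2$, define
\[
f_\Phi(g)=\alpha(g)\nu(g)^{m/2}\int_G\Phi((0,t)g)\,\xi(t)\nu(t)^m\,d^\times t .
\]
Since $P\backslash\tG=G\backslash(A^2\setminus0)$, every flat section of $I(\pi)$ is of this form up to a nonzero entire factor, with $\Phi$ depending continuously on the section. Identify the row $(x,y)$ with $y+x\tau$. Then
\begin{equation}\label{eq-zeta}
J_\pi(f_\Phi)=\int_{\tH}\Phi(h)\,\alpha(h)\chi(h)\nu(h)^{m/2}\,dh .
\end{equation}
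This is a zeta integral on $A\otimes E$, which gives convergence and continuation.

The substitution $y=tx$ in the integral defining $M$ gives
\[
Mf_\Phi(g)=\alpha(-1)^m\alpha(g)\nu(g)^{m/2}\int_G\Big(\int_A\Phi((t,y)g)\,dy\Big)\xi(t)\,d^\times t .
\]
Define a function on columns by $\widehat\Phi\binom{y'}{x'}=\iint\Phi(x,y)\psi(\Trd(xy'+yx'))\,dx\,dy$. By (c) with $z=0$,
\[
Mf_\Phi(g)=\frac{\alpha(-1)^m}{\gamma_0}\,\alpha(g)\nu(g)^{-m/2}\int_G\widehat\Phi\Big(g^{-1}\binom t0\Big)\xi(t)^{-1}\nu(t)^m\,d^\times t ,
\]
where $\gamma_0=\gamma(0,\xi)$ if $m=1$, and $\gamma_0=-\gamma(0,\xi)\gamma(-1,\xi)$ if $m=2$. In both cases $\gamma_0=e(G)\gamma(0,\phi_{\Sym})/\gamma(1,\phi_\wedge)$. Identify the column $\binom{y'}{x'}$ with $y'+x'\tau$. Then $\widehat\Phi$ is the Fourier transform on $A\otimes E$ for $\psi_E$, and for $\Re s\ll0$
\[
J_{\pi^*}(Mf_\Phi)=\frac{\alpha(-1)^m}{\gamma_0}\int_{\tH}\widehat\Phi(h)\,\alpha(h)^{-1}\chi(h)^{-1}\nu(h)^{m/2}\,dh .
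\]
Compare this with \eqref{eq-zeta}, using (c) for $A\otimes E$ and $z=m/2$. No sign appears, since $A\otimes E$ is split or equal to $A\times A$. This proves \eqref{eq-fe} for $a=1$.

Any two characters $\sigma,\sigma'$ of $C^\times$ are of the form $\pi,\pi^*$ for a suitable $\chi$. Applying \eqref{eq-fe} twice, we recover the usual formula
\begin{equation}\label{eq-MM}
M\circ M=\frac{\gamma(1,\phi_\sigma\otimes\phi_{\sigma'}^\vee)}{\gamma(0,\phi_\sigma\otimes\phi_{\sigma'}^\vee)}
\qquad\text{on }\sigma\times\sigma'.
\end{equation}
It extends to products of characters by factoring $M$.

Now let $\pi=\pi_1\times\pi_2$ be induced from $Q=LN$, where $\pi_1,\pi_2$ are products of characters with parameters $\phi_1,\phi_2$. Let $Q_E=L_EN_E$ be the corresponding parabolic subgroup of $\tH$. View $f\in I(\pi)$ in $\pi_1\times\pi_2\times\pi_1^*\times\pi_2^*$. The pairing of $\pi$ with $\pi^*$ is an integral over $Q\backslash G$, so $J_\pi(f)$ becomes an integral over $Q\backslash\tH$. We integrate over $N\backslash N_E$, then $L\backslash L_E$, then $Q_E\backslash\tH$.

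The first quotient is represented by the elements $1+x\tau$ with $1+x\in N$. Off the diagonal, such an element has $x$ in the block $(3,2)$ and $\tau^2x$ in the block $(1,4)$. The latter block does not affect $f$. So the first integral is $M_2$, and
\begin{equation}\label{eq-fubini}
J_\pi(f)=\int_{Q_E\backslash\tH}(J_{\pi_1}\otimes J_{\pi_2})\big(M_2f(w_2h)\big)\chi(h)\,dh ,
\end{equation}
where $M_2f$ is viewed in $I(\pi_1)\times I(\pi_2)$. The space $Q_E\backslash\tH$ is compact. By induction on $a$, this identity gives absolute convergence when applied to $|f|$, and then meromorphic continuation.

The operator $M$ on $I(\pi)$ is $M_2M_1M_3M_2$. Substitute it in \eqref{eq-fubini} for $\pi^*$. By \eqref{eq-MM}, the two adjacent operators $M_2$ give the scalar
\[
\gamma(1,\phi_1\otimes\phi_2\otimes\mu)/\gamma(0,\phi_1\otimes\phi_2\otimes\mu).
\]
By induction $M_1M_3$ gives $c(\pi_1)c(\pi_2)$, and what remains is $J_\pi(f)$. The product of these scalars is $c(\pi)$, which proves \eqref{eq-fe}.

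Suppose that all data are unramified, that integral points have volume one, and that $f^\circ$ is the normalized spherical vector. Then \eqref{eq-zeta}, \eqref{eq-fubini} and the Gindikin--Karpelevich formula give
\begin{equation}\label{eq-unr}
J_\pi(f^\circ)=\frac{L(\frac12,\phi_\chi)L(0,\phi_\wedge)}{L(1,\phi_{\Sym})},\qquad
Mf^\circ=\frac{L(0,\phi_\wedge)L(0,\phi_{\Sym})}{L(1,\phi_\wedge)L(1,\phi_{\Sym})}f^\circ .
\end{equation}

\subsection{Supercuspidal representations}
Let $\pi$ be unitary supercuspidal, and write $J_s=J_{\pi_s}$. Formula \eqref{eq-zeta} is valid for every $a$. As the matrix coefficients of $\pi$ are bounded, the integrand of $J_s$ is dominated by some $f_\Phi$ with $\Phi\ge0$, $\alpha=|\cdot|^{\Re s}$ and $\chi=1$. So $J_s$ converges for $\Re s\gg0$.

Let $\varpi$ be a uniformizer of $F$, and put $q=|\varpi|^{-1}$. For $X$ in a closed orbit, let $g_X\in H_X$ act by $\varpi$ on $X$ and trivially on $X_2$. Let $P_X$ be the stabilizer of $X$ in $\tG$, and put
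\[
\zeta_X=\omega_\pi(\varpi)\,\chi(g_X)\,\delta_{P_X}^{1/2}(g_X)\,\delta_{H_X}^{-1}(g_X).
\]

\begin{lemma}\label{lem-poles}
On flat sections, $J_s\cdot\prod_X(1-\zeta_Xq^{-ms})$ is entire, the product being over the closed orbits. For each $s$, $J_s$ is holomorphic and nonzero on the sections supported in the open orbit. If $E$ is a field, then:
\begin{enumerate}
\item at real $s\ne0$, $J_s$ is holomorphic and spans $\Hom_{\tH}(I(\pi_s),\chi^{-1})$;
\item at $s=0$ it has at most a simple pole, and if it has one then $\pi$ is distinguished.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\C[q^{\pm s}]$, let $\mathcal I$ be the $R$-span of the flat sections, and let $\mathcal I^0$ consist of the elements supported in the open orbit. On $\mathcal I^0$ the integrand has compact support, so $J_s(\mathcal I^0)=R$. This is the second assertion.

Filter $\mathcal I/\mathcal I^0$ by orbits, and take $(\tH,\chi^{-1})$-coinvariants using Frobenius reciprocity. Those of an intermediate orbit vanish, by Lemma \ref{lem-orbit}(2) and cuspidality. Those of a closed orbit are killed by $1-\zeta_Xq^{-ms}$, as the action of $g_X$ shows. So the product of these factors maps $\mathcal I$ into the sum of $\mathcal I^0$ and the span of the elements $hf-\chi(h)^{-1}f$. Since $J_s$ kills this span for $\Re s\gg0$, the first assertion follows.

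If $E$ is a field, there is at most one closed orbit, and $|\zeta_X|=1$ by Lemma \ref{lem-orbit}(3). At real $s\neq0$, an equivariant form is therefore determined by its restriction to the open orbit. That restriction lies in the line $\Hom_G(\pi\otimes\pi^*,\mu^{-1})$, which proves (1). A residue at $s=0$ vanishes on the open orbit. So it is the integral over the closed orbit of a form in $\Hom_{H\times H}(\pi\otimes\pi^*,\chi^{-1}\otimes\chi^{-1})$, which proves (2).
\end{proof}

\subsection{Global arguments}
We now prove \eqref{eq-fe} for supercuspidal $\pi$, first for $C=F$ and then for $C\ne F$. In the first case put $\ul C=\ul F$; the proof then works at any finite place of $\ul F$ in place of $v_0$. In the second case let $\ul C$ be a quaternion algebra ramified at $v_0$, and fix a finite place $v_1$ where it splits. We use the same letters $G,\tG,\tH,P$ for the groups built from $\ul C$ and $\ul E$, and write $Z$ for the center of $\tG$.

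The usual Poincar\'e series (see \cite[\S4]{PSP}), with nothing prescribed at infinity, gives a unitary cuspidal representation $\Pi$ of $G(\A)$ such that $\Pi_{v_0}=\pi$, $\Pi_{v_1}$ is supercuspidal if $C\neq F$, and all other finite components are spherical. By (e), or by genericity when $\ul C=\ul F$, the components away from $v_0$ and $v_1$ are products of characters. So \eqref{eq-fe} is already known at every place $v\neq v_0$.

Realize $I(\Pi_s)$ in automorphic forms, and put
\[
J(f)=\int_{Z(\A)G(\ul F)\backslash\tH(\A)}f(h)\chi(h)\,dh .
\]
Cusp forms are bounded, so the adelic form of \eqref{eq-zeta} gives absolute convergence for $\Re s\gg0$, uniformly in $\operatorname{Im}s$. The inner integral over $Z(\A)G(\ul F)\backslash G(\A)$ is the Petersson pairing of $\Pi$ and $\Pi^*$. Hence $J$ is the product of the local periods. Let $J'$ be the same integral on $I((\Pi^*)_s)$.

\begin{lemma}\label{lem-global}
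For a flat $K$-finite section $f_s$ of $I(\Pi_s)$, we have $J'(Mf_s)=J(f_s)$ as meromorphic functions.
\end{lemma}

\begin{proof}
Call a family $\ff(s)$ \emph{rapid} if it is a finite combination of flat $K$-finite sections whose coefficients are entire and rapidly decreasing in vertical strips. Fix $T\gg0$. To a rapid family attach the pseudo-Eisenstein series
\[
\theta_\ff(g)=\sum_{\gamma\in P(\ul F)\backslash\tG(\ul F)}\check\ff(\gamma g),\qquad
\check\ff=\int_{\Re s=T}\ff(s)\,|ds| .
\]
The corresponding series of absolute values is bounded, and the constant term of $\theta_\ff$ along $P$ is $\int_{\Re s=T}(\ff(s)+M\ff(s))|ds|$ \cite[II.1.7, II.1.10]{MW}.

There is an entire function $u\ne0$ for which both $\ff(s)=u(s)f_s$ and $\ff'(s)=M\ff(-s)$ are rapid. Indeed, $Mf_s$ is the product of $L^\Sigma(2s)/L^\Sigma(1+2s)$ and finitely many local terms, where $L^\Sigma(s)=L^\Sigma(s,\Pi_0\times\Pi_0\otimes\mu)$. The local terms are rational in $q_v^{-s}$, or in $s$ at complex places. By (d), we may take $u(s)=e^{s^2}p(s)L^\Sigma(1+2s)$, with $p$ a polynomial in $s$ and the $q_v^{-s}$ which clears all poles.

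Globally $M\circ M=1$ \cite[IV.1.10]{MW}. So $\theta_\ff$ and $\theta_{\ff'}$ have the same constant term $\check\ff+\check\ff'$ along $P$. Their difference is then orthogonal to both of them, and hence $\theta_\ff=\theta_{\ff'}$.

Integrate $\theta_\ff\chi$ over $Z(\A)\tH(\ul F)\backslash\tH(\A)$, which has finite volume, and unfold along the rational orbits. The open orbit gives $\int_{\Re s=T}J(\ff(s))|ds|$. An intermediate orbit gives zero: by Lemma \ref{lem-orbit}(2), the integral over $N_X(\ul F)\backslash N_X(\A)$ is a constant term of a cusp form. For the closed orbit, if there is one, integrate first over the positive real scalars acting on $X$. By Mellin inversion this replaces $\check\ff$ by a multiple of $\ff(s_0)$, for a point $s_0$ independent of $\ff$. The same applies to $\ff'$. After multiplying $u$ by a polynomial, we may assume that both closed orbit terms vanish.

All this remains true for $e^{ts}u(s)$ with $t$ real. So for all large $T$,
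\[
\int_{\Re s=T}e^{ts}u(s)J(f_s)\,|ds|=\int_{\Re s=-T}e^{ts}u(s)J'(Mf_s)\,|ds| .
\]
The common value does not depend on $T$, so it is $O(e^{-T|t|})$ for every $T$. Its Laplace transform is therefore entire. By Fourier inversion, this transform continues both $u(s)J(f_s)$ and $u(s)J'(Mf_s)$.
\end{proof}

Apply the lemma to $f=\otimes f_v$, spherical outside a large finite set $\Sigma$. Insert \eqref{eq-unr} and the three functional equations in (d). Since $\prod_ve(G_v)\omega_{\Pi_v}(-1)=1$, we obtain
\[
\prod_{v\in\Sigma}J_{(\Pi_{v,s})^*}(Mf_{v,s})=\prod_{v\in\Sigma}c(\Pi_{v,s})\,J_{\Pi_{v,s}}(f_{v,s}).
\]
For $v\neq v_0$ the factors on the two sides agree, and we can choose $f_v$ so that they are not identically zero. Cancelling them completes the proof of Theorem \ref{thm-fe}. \qed

\section{The intertwining period: the pole at the origin}\label{sec-pole}

In this section $m=2n$, and $\pi$ is unitary supercuspidal with inner product $(\ ,\ )$. Let $d\geq0$ be the order of the pole of $J_s$ at $s=0$, and put $J^0=\lim_{s\to0}s^dJ_s$.

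\subsection{The parity of the pole}
We start with a computation which goes back to Olshanskii \cite{Ols}.

\begin{lemma}\label{lem-res}
On $\pi_s\times\pi_{-s}$, the operator $M$ has a simple pole at $s=0$. Its residue is the scalar $\omega_\pi(-1)$ times a positive number.
\end{lemma}

\begin{proof}
The leading term of $M$ is a scalar, because $\pi\times\pi$ is irreducible. So one test vector suffices. Let $\mathfrak o\subset A$ be the standard maximal order and let $v\ne0$. Let $f$ be supported on $P\left(\begin{smallmatrix}1&0\\ \mathfrak o&1\end{smallmatrix}\right)$, with $f\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)=v\otimes v$ for $y\in\mathfrak o$. From
\[
\begin{pmatrix}0&1\\1&y^{-1}\end{pmatrix}=\begin{pmatrix}-y&1\\0&y^{-1}\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}
\]
we get
\[
(Mf(1),v\otimes v)=\omega_\pi(-1)\int_{G\cap\mathfrak o}|(\pi(y)v,v)|^2\,\nu(y)^{2s}\,d^\times y .
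\]
The matrix coefficient has compact support modulo $\varpi^{\mathbb Z}$. Summing over $\varpi^{\mathbb Z}$ shows that the integral has a simple pole with positive residue.
\end{proof}

Suppose that $\pi^*\cong\pi$. Fixing an isomorphism turns the contraction into a bilinear form $b$ on $\pi$, with $b(\pi(g)v,\pi(g)v')=\mu(g)^{-1}b(v,v')$. By Schur's lemma, $b(v',v)=\kappa\,b(v,v')$ for a sign $\kappa$. The irreducible parameter $\phi$ is either orthogonal or symplectic, and we put $\sgn(\phi)=1$ or $-1$ accordingly. Both $\kappa$ and $\sgn(\phi)$ depend only on $\pi$ and $\mu$.

\begin{proposition}\label{prop-parity}
If $\pi^*\cong\pi$, then, whether or not $E$ is a field,
\[
(-1)^d=\kappa\,\mu(-1)^n\,e(G)\,\varepsilon_\chi(\phi)\,\sgn(\phi).
\]
\end{proposition}

\begin{proof}
Identify $\pi^*$ with $\pi$. Then $J_{(\pi_s)^*}=\kappa J_{-s}$, and \eqref{eq-fe} reads $\kappa J_{-s}\circ M=c(\pi_s)J_s$. Comparing leading terms by Lemma \ref{lem-res}, we see that $c(\pi_s)$ has a simple pole at $0$, with residue a positive multiple of $(-1)^d\kappa\,\omega_\pi(-1)$.

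On the other hand $\phi_\wedge\oplus\phi_{\Sym}=\phi\otimes\phi^\vee$, and $\phi_\wedge$ is self-dual. Hence
\[
c(\pi_s)=e(G)\,\omega_\pi(-1)\,\gamma(\tfrac12+s,\phi_\chi)\cdot
\frac{\gamma(2s,\phi_\wedge)}{\gamma(-2s,\phi_\wedge)}\cdot
\frac{\det\phi_\wedge(-1)}{\gamma(2s,\phi\otimes\phi^\vee)} .
\]
As $\phi_\chi$ is tempered and conjugate self-dual, $\gamma(\frac12,\phi_\chi)=\varepsilon_\chi(\phi)$. The order of vanishing of $\gamma(s,\phi_\wedge)$ at $0$ is the multiplicity of the trivial representation in $\phi_\wedge$, so the middle quotient tends to $\sgn(\phi)$. Next, $L(s,\phi\otimes\phi^\vee)$ is positive for $s>0$ and has a simple pole at $0$. Together with (a) and
\[
\det\phi_\wedge(-1)=\omega_\pi(-1)^{m-1}\mu(-1)^n ,
\]
this shows that the residue of the last quotient is a positive multiple of $\mu(-1)^n$. Now compare the two expressions for the residue of $c(\pi_s)$.
\end{proof}

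\subsection{Distinguished representations}

\begin{proposition}\label{prop-dist}
If $\pi$ is distinguished, then $\pi^*\cong\pi$, $d=1$, and $\kappa=\mu(-1)^n$.
\end{proposition}

\begin{proof}
Note that $\omega_\pi=\mu^{-n}$. For $v'\in\pi$ put
\[
\ell_{v'}(v)=\int_{F^\times\backslash H}(\pi(h)v,v')\chi(h)\,dh .
\]
Matrix coefficients have compact support modulo $F^\times$. So $\ell_{v'}\in\Hom_H(\pi,\chi^{-1})$, and $g\mapsto\ell_{v'}(\pi(g)v)$ is bounded. These forms are not all zero. Indeed, if $\ell_0\in\Hom_H(\pi,\chi^{-1})$ and $\ell_0(v)\neq0$, then Schur orthogonality gives
\[
0\neq\int_{F^\times\backslash G}\ell_0(\pi(g)v)\overline{(\pi(g)v,v)}\,dg
=\int_{H\backslash G}\ell_0(\pi(g)v)\overline{\ell_v(\pi(g)v)}\,dg .
\]
Let $\ell$ be any nonzero $\ell_{v'}$.

\emph{An integral computed in two ways.} Let $U=U_1\oplus U_2\oplus U_3$ with $U_i=C^a$. Let $E$ act on $U_1\oplus U_3$ as on $C^a\otimes E$, and on $U_2$ through $E\subset A$. Then $\tH\times H$ is the common Levi subgroup of two opposite parabolic subgroups $Q^\pm$ of $H(U)$, with unipotent radicals
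\[
N^+=\Hom_{C\otimes E}(U_2,U_1\oplus U_3),\qquad N^-=\Hom_{C\otimes E}(U_1\oplus U_3,U_2).
\]
For $f\in\pi_s\times\pi\times(\pi_s)^*$ put
\[
\mathcal J_s(f)=\int_{(G\times H)\backslash H(U)}\langle f(h)\rangle_\ell\,\chi(h)\,dh ,
\]
where $\langle\ \rangle_\ell$ contracts the outer factors and applies $\ell$ to the middle one.

An element of $N^+$ is freely determined by its block $(3,2)$, and its other block $(1,2)$ does not affect $f$. The same holds for $N^-$ with the blocks $(2,1)$ and $(2,3)$. Integrate first over $N^+$ or over $N^-$, as in \eqref{eq-fubini}. With compatible measures we find
\begin{equation}\label{eq-two}
\Lambda^+_s\circ M_2=\mathcal J_s=\Lambda^-_s\circ M_1 ,
\end{equation}
where the forms $\Lambda_s^+$ on $I(\pi_s)\times\pi$ and $\Lambda^-_s$ on $\pi\times I(\pi_s)$ are
\begin{align*}
\Lambda_s^+(f)&=\int_{Q^+\backslash H(U)}(J_s\otimes\ell)(f(w_2h))\chi(h)\,dh,\\
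\Lambda_s^-(f)&=\int_{Q^-\backslash H(U)}(\ell\otimes J_s)(f(w_1h))\chi(h)\,dh .
\end{align*}
To justify this, note that $|\langle f\rangle_\ell|$ is dominated by a positive section of $\nu^{\Re s}\times1\times\nu^{-\Re s}$. For that section the left side of \eqref{eq-two} converges when $\Re s\gg0$.

The forms $\Lambda_s^\pm$ are integrals over closed orbits of Grassmannians, and restriction of sections to a closed orbit is surjective. So they have poles of order exactly $d$ at $s=0$. Their leading terms $\lambda^\pm$ are obtained by putting $J^0$ in place of $J_s$.

\emph{Self-duality.} By Lemma \ref{lem-res}, the right side of \eqref{eq-two} has a pole of order $d+1$. So $M_2$ has a pole at $s=0$, which forces $\pi^*\cong\pi$.

\emph{The pole.} Now $M_1$ and $M_2$ both have scalar residues, so $\lambda^+$ and $\lambda^-$ are proportional on $\pi\times\pi\times\pi$. View them as distributions on the variety of flags $V_1\subset V_2\subset U$. Then $\lambda^-$ is supported where $V_1$ is $E$-stable, and hence so is $\lambda^+$. But $\lambda^+$ applies $J^0$ in the variable $V_1\subset V_2$ and integrates over the $E$-stable $V_2$. So $J^0$ is supported on the closed orbit, and $d=1$ by Lemma \ref{lem-poles}.

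\emph{The sign.} The form $J^0$ is the integral over the closed orbit of a bilinear form $\beta\neq0$ on $\pi$, which does not depend on $\ell$. Up to nonzero constants, $\lambda^+$ and $\lambda^-$ are the integrals of $\beta\otimes\ell$ and of $\ell\otimes\beta$ over the $E$-stable flags. So $\beta\otimes\ell$ and $\ell\otimes\beta$ are proportional. This determines $\ell$ up to a scalar, and thus the forms $\ell_{v'}$ span a line.

Choose $j\in D^\times$ with $j\tau=-\tau j$, viewed as a scalar matrix in $G$. Then $j^2\in F^\times$ and $\Nrd j=(-j^2)^n$. By what we have shown, the bilinear form
\[
B(v,v')=\int_{F^\times\backslash H}b(\pi(h)v,\pi(j)v')\chi(h)\,dh
\]
has rank one. Put $\bar h=jhj^{-1}$, so that $\mu(h)=\chi(h)\chi(\bar h)$. Exchanging the arguments of $b$ and then applying $jh^{-1}$ to both gives
\[
b(\pi(h)v',\pi(j)v)\chi(h)=\kappa\,\mu(\Nrd j)\,\omega_\pi(j^2)\,b(\pi(\bar h^{-1})v,\pi(j)v')\chi(\bar h^{-1}).
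\]
Hence $B(v',v)=\kappa\mu(-1)^nB(v,v')$. A form of rank one is not alternating, so $\kappa=\mu(-1)^n$.
\end{proof}

\section{The forward direction}\label{sec-forward}

We prove Theorem \ref{thm-forward} in the following equivalent form.

\begin{theorem}
If $\pi$ is irreducible and distinguished, then it satisfies \eqref{eq-good}: its parameter $\phi$ is symplectic and $\varepsilon_\chi(\phi)=e(G)$.
\end{theorem}

\subsection{The supercuspidal case}
Here $\pi$ is unitary, since $\omega_\pi=\mu^{-n}$. Propositions \ref{prop-parity} and \ref{prop-dist} give
\[
e(G)\,\varepsilon_\chi(\phi)\,\sgn(\phi)=-1 .
\]
So it suffices to prove that $\sgn(\phi)=-1$. If $e(G)=1$, this follows from the displayed identity, because an orthogonal $\phi$ has $\varepsilon_\chi(\phi)=1$ by (b).

Let $e(G)=-1$, so that $a=n$ is odd. Consider the intertwining period of the same $\pi$ for the algebra $F\times F$ and a character $(\chi_1,\chi_2)$ of finite order. Choose this character so that $\chi_1\chi_2=\mu$ and $(\chi_1/\chi_2)(\varpi)$ has order greater than $n$. On a closed orbit, the two eigenspaces of $\tau$ in $X$ have dimensions $n_1,n_2$ with $n_1+n_2=n$. Up to a positive factor, $\zeta_X$ equals
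\[
(\mu^{-n}\chi_1^{2n_1}\chi_2^{2n_2})(\varpi)=(\chi_1/\chi_2)(\varpi)^{n_1-n_2}.
\]
This root of unity is not $1$, since $0<|n_1-n_2|\le n$. By Lemma \ref{lem-poles}, this period has no pole at $s=0$. Its root number is $1$, and $\kappa\mu(-1)^n=1$ as before. So Proposition \ref{prop-parity} now reads $1=-\sgn(\phi)$, as required.

\subsection{Discrete series}
A distinguished segment has unitary central character. So let $\pi=\St_k(\rho)$, where $k\ge2$ and $\rho$ has parameter $\phi_\rho=\phi_0\otimes S_l$. Then $\pi$ is a quotient of $\rho_{-x}\times\St_{k-2}(\rho)\times\rho_x$, with $x=(k-1)l/2$. Apply Lemma \ref{lem-cut} to this product. The first factor is not distinguished, and the exponent $x$ occurs only in the last factor. Hence $\rho^*\cong\rho$, and $\St_{k-2}(\rho)$ is distinguished.

Let $\iota$ be the multiplicity of the trivial character in $(\phi_0)_\chi$. The eigenvalues of Frobenius on the inertia invariants of $(\phi_0)_\chi$ are stable under inversion, so $-\mathrm{Frob}$ has determinant $(-1)^\iota$ there. Thus
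\begin{equation}\label{eq-seg}
\varepsilon_\chi(\phi_0\otimes S_{kl})=\varepsilon_\chi(\phi_0)^{kl}(-1)^{\iota(kl-1)},
\end{equation}
and $\varepsilon_\chi(\phi_0)^2=1$ by \eqref{eq-pair}. So the truth of \eqref{eq-good} for $\St_k(\rho)$ depends only on the parity of $k\geq1$. The case $k=1$ is done, and by induction we may assume $k=2$.

Then $\rho_{-l/2}\times\rho_{l/2}$ carries a nonzero equivariant form which kills the image of $M$. By Lemma \ref{lem-poles}(1), it is a multiple of $J_{(\rho_{l/2})^*}$. Since $J_{\rho_{l/2}}\ne0$, Theorem \ref{thm-fe} shows that
\[
c(\rho_s)=\pm\frac{\gamma(\frac12+s,(\phi_\rho)_\chi)\,\gamma(1+2s,(\phi_\rho)_\wedge)}{\gamma(2s,(\phi_\rho)_{\Sym})}
\]
vanishes at $s=l/2$.

For a tempered parameter $\sigma$ and $N\geq1$, the order of the pole of $\gamma(z,\sigma)$ at $z=(N+1)/2$ is the multiplicity of $1\otimes S_N$ in $\sigma$; in particular there is no zero there. For our three factors, $N$ equals $l$, $2l+1$ and $2l-1$ respectively. Now $S_{2l+1}$ does not occur in $S_l\otimes S_l$, while $S_{2l-1}$ occurs once, inside $\Sym^2S_l$. So the numerator has a pole of order $\iota$. The denominator has a simple pole if $\phi_0$ is orthogonal, and no pole otherwise. The vanishing therefore means that $\phi_0$ is orthogonal and $\iota=0$. Then $\phi=\phi_0\otimes S_{2l}$ is symplectic, and \eqref{eq-seg} gives $\varepsilon_\chi(\phi)=1=e(G)$.

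\subsection{The general case}
The reduction to discrete series is due to Suzuki \cite{Suz1,Suz2}, following Gurevich \cite{Gur}. Here is a short proof. We show by induction on $t$ that if a standard module $\Delta_1\times\dots\times\Delta_t$ is distinguished, then its parameter satisfies \eqref{eq-good}. This suffices, since $\pi$ is a quotient of its standard module.

Cut the segments as in Lemma \ref{lem-cut}. Let $y$ be the top exponent of $\Delta_1$. By the symmetry in that lemma, all exponents lie in $[-y,y]$.

If $\Delta_1^-$ is empty, then $\Delta_1$ and $\Delta_2\times\dots\times\Delta_t$ are distinguished. Both satisfy \eqref{eq-good}, and this condition is stable under direct sums.

Suppose that $\Delta_1^-$ is not empty. A nonempty $\Delta_1^+$, being distinguished, would reach down to $-y$ and leave no room for $\Delta_1^-$. So $\Delta_1^-=\Delta_1$. Then $\Delta_1^*$ is the irreducible quotient of the standard module $\Delta_2^+\times\dots\times\Delta_t^+$. Comparing parameters, we see that exactly one $\Delta_i^+$ is nonempty, and that it equals $\Delta_1^*$. It reaches down to $-y$, so $\Delta_i=\Delta_1^*$. The sum of the parameters of $\Delta_1$ and $\Delta_1^*$ satisfies \eqref{eq-good}, by \eqref{eq-pair}. The product of the other segments is a distinguished standard module, so the induction hypothesis applies to it. This proves Theorem \ref{thm-forward}. \qed

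\section{The converse direction}\label{sec-converse}

We need one further result, due to Prasad and Ramakrishnan \cite{PR}: if a self-dual discrete series representation of $\GL_a(C)$ has parameter with image in $\operatorname{Sp}_m(\C)$, then its invariant bilinear form is symmetric.

\begin{proof}[Proof of Theorem \ref{thm-converse}]
Here $\mu=1$, and $\pi$ is supercuspidal and satisfies \eqref{eq-good}. So $\pi$ is unitary, $\pi^*\cong\pi$, $\sgn(\phi)=-1$, and $\varepsilon_\chi(\phi)=e(G)$. The result just quoted gives $\kappa=1$. By Proposition \ref{prop-parity}, $d$ is odd. Thus $J_s$ has a pole at $s=0$, and $\pi$ is distinguished by Lemma \ref{lem-poles}(2).
\end{proof}

\begin{thebibliography}{MOY25}

\bibitem[Bad08]{Bad} A. I. Badulescu, \emph{Global Jacquet--Langlands correspondence, multiplicity one and classification of automorphic representations}, Invent. Math. 172 (2008).

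\bibitem[BM21]{BM} P. Broussous and N. Matringe, \emph{Multiplicity one for pairs of Prasad--Takloo-Bighash type}, IMRN (2021).

\bibitem[BH99]{BH} C. Bushnell and G. Henniart, \emph{Calculs de facteurs epsilon de paires pour $\GL_n$ sur un corps local, I}, Bull. London Math. Soc. 31 (1999).

\bibitem[Cho19]{Cho} M. Chommaux, \emph{Distinction of the Steinberg representation and a conjecture of Prasad and Takloo-Bighash}, J. Number Theory 202 (2019).

\bibitem[CM22]{CM} M. Chommaux and N. Matringe, \emph{The split case of the Prasad--Takloo-Bighash conjecture for cuspidal representations of level zero}, Ann. Inst. Fourier 72 (2022).

\bibitem[DKV84]{DKV} P. Deligne, D. Kazhdan and M.-F. Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[GGP12]{GGP} W. T. Gan, B. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).

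\bibitem[GS01]{GS} S. Gelbart and F. Shahidi, \emph{Boundedness of automorphic $L$-functions in vertical strips}, J. Amer. Math. Soc. 14 (2001).

\bibitem[GJ72]{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, 1972.

\bibitem[Gur15]{Gur} M. Gurevich, \emph{On a local conjecture of Jacquet, ladder representations and standard modules}, Math. Z. 281 (2015).

\bibitem[JLR99]{JLR} H. Jacquet, E. Lapid and J. Rogawski, \emph{Periods of automorphic forms}, J. Amer. Math. Soc. 12 (1999).

\bibitem[LR03]{LR} E. Lapid and J. Rogawski, \emph{Periods of Eisenstein series: the Galois case}, Duke Math. J. 120 (2003).

\bibitem[Lu]{Lu} H. Lu, \emph{Multiplicity one for the pair $(\GL_n(D),\GL_n(E))$}, Transform. Groups.

\bibitem[Mat21]{Mat21} N. Matringe, \emph{Gamma factors of intertwining periods and distinction for inner forms of $\GL(n)$}, J. Funct. Anal. 281 (2021).

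\bibitem[Mat25]{Mat25} N. Matringe, \emph{Cuspidal distinction via intertwining periods}, arXiv:2512.19831.

\bibitem[MOY25]{MOY} N. Matringe, O. Offen and C. Yang, \emph{Intertwining periods, $L$-functions and local-global principles for distinction of automorphic representations}, arXiv:2509.00441.

\bibitem[MW95]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[Ols74]{Ols} G. Olshanskii, \emph{Intertwining operators and complementary series in the class of representations induced from parabolic subgroups of the general linear group over a locally compact division algebra}, Math. USSR Sb. 22 (1974).

\bibitem[PR12]{PR} D. Prasad and D. Ramakrishnan, \emph{Self-dual representations of division algebras and Weil groups: a contrast}, Amer. J. Math. 134 (2012).

\bibitem[PSP08]{PSP} D. Prasad and R. Schulze-Pillot, \emph{Generalised form of a conjecture of Jacquet and a local consequence}, J. Reine Angew. Math. 616 (2008).

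\bibitem[PTB11]{PTB} D. Prasad and R. Takloo-Bighash, \emph{Bessel models for $\GSp(4)$}, J. Reine Angew. Math. 655 (2011).

\bibitem[S\'ec]{Sec} V. S\'echerre, \emph{Repr\'esentations cuspidales de $\GL(r,D)$ distingu\'ees par une involution int\'erieure}, arXiv:2005.05615.

\bibitem[Sha90]{Sha} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990).

\bibitem[She]{She} D. She, \emph{Local Langlands correspondence for the twisted exterior and symmetric square $\epsilon$-factors of $\GL_n$}, arXiv:1910.02525.

\bibitem[Suz21]{Suz1} M. Suzuki, \emph{Classification of standard modules with linear periods}, J. Number Theory 218 (2021).

\bibitem[Suz23]{Suz2} M. Suzuki, \emph{A reformulation of the conjecture of Prasad and Takloo-Bighash}, arXiv:2312.16393.

\bibitem[SX24]{SX} M. Suzuki and H. Xue, \emph{Linear intertwining periods and epsilon dichotomy for linear models}, Math. Ann. 388 (2024).

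\bibitem[Tad90]{Tad} M. Tadi\'c, \emph{Induced representations of $\GL(n,A)$ for $p$-adic division algebras $A$}, J. Reine Angew. Math. 405 (1990).

\bibitem[Tat79]{Tate} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, part 2 (1979).

\bibitem[Xue21]{Xue} H. Xue, \emph{Epsilon dichotomy for linear models}, Algebra Number Theory 15 (2021).

\bibitem[XY25]{XY} H. Xue and P. Yan, \emph{Epsilon dichotomy for twisted linear models}, Pacific J. Math. 334 (2025); arXiv:2404.00561.

\bibitem[XZ22]{XZ} H. Xue and W. Zhang, \emph{Twisted linear periods and a new relative trace formula}, arXiv:2209.08366.

\end{thebibliography}

\end{document}
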